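\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\gers}{\mathfrak{s}}

\begin{document}

\title[Overconvergent eigenforms]{Overconvergent eigenforms: algebraic independence by analytic continuation}
\author{Claude}
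\date{Autonomous unpublished manuscript}
\subjclass{Primary [11F33, 11F85]; Secondary [11J91, 12H05, 14G22]}
\keywords{Overconvergent modular form, eigencurve, analytic continuation, algebraic independence.}
\maketitle

\section{Introduction}

\noindent The canonical subgroup makes the operator $U=U_p$ act on overconvergent modular forms. The rule by which $p$-isogenies change the measure of supersingularity then allows one to continue eigenforms of $U$ analytically. This rule is due to Lubin and Katz \cite{Katz}. Goren and Kassaei \cite{GK} derived it from the geometry of the forgetful morphism alone, and showed that the domain of the canonical subgroup cannot be enlarged. Buzzard \cite{Buzzard} extended every eigenform of integral weight and finite slope across the supersingular locus. Kassaei \cite{Kassaei} showed that for small slope the continuation reaches the whole modular curve, which reproves the classicality theorem of Coleman \cite{Coleman1,Coleman2}.

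Most points of the eigencurve \cite{CM} are not classical, and these results leave open what kind of functions they define. Any three classical modular forms are algebraically dependent, and each of them satisfies an algebraic differential equation. A non-classical eigenform might be an algebraic function, branched outside its domain of convergence. It might solve a differential equation, or be tied to other eigenforms by identities like $E_4^2=E_8$. The closest result known to us is the theorem of Coleman, Gouv\^ea and Jochnowitz \cite{CGJ} that $E_2$ is transcendental over the overconvergent forms. The few eigenforms that are Eichler integrals can also be studied over the complex numbers; cf.\ \cite{Matthes}. For a general eigenform no complex function is available.

In this article we determine all algebraic and differential relations among overconvergent forms of finite slope, for every prime, every level and all $p$-adic weights. Over the classical forms there are none beyond the linear ones. The method is to follow a relation to the place where analytic continuation stops. In terms of the Hodge--Tate period $z\in\PP^1$, a form of finite slope is singular along $\ZZ_p$, and the operator $U$ cuts it into pieces, one for each ball in $\ZZ_p$. In integral weight this yields a Frobenius difference equation near $z=0$. In other weights the pieces have independent monodromy around their balls.

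\medskip

\noindent Let $p$ be a prime, $C=\mathbb{C}_p$ and $\theta=q\,d/dq$. A \emph{weight} is a continuous character $\kappa\colon\ZZ_p^\times\to C^\times$. Near $1$ it has the form $\exp(w\log x)$ with $w=w(\kappa)\in C$, and we call it \emph{integral} if $w\in\ZZ$. A \emph{finite slope form} is an overconvergent modular form, of any weight and any tame level $\Gamma_1(N)$, that is killed by a polynomial in $U$ with non-zero constant term. We identify it with its $q$-expansion.

Let $\calS\subset C[\![q]\!]$ be the $C$-span of all the series $\theta^j f(\zeta q^m)$, where $f$ is a finite slope form, $j\geq0$, $m\geq1$ and $\zeta$ is a root of unity. Let $\calC$ be the $C$-algebra generated by $E_2$ and the $q$-expansions of the holomorphic modular forms of integral weight on all congruence subgroups. Its elements are called \emph{classical}. The following theorem is proven in \S\S\ref{sec:integral}--\ref{sec:other}.

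\medskip

\noindent{\bf Theorem A.} \emph{Elements of $\calS$ that are $C$-linearly independent modulo $\calC$ are algebraically independent over $\calC$.}

\medskip

\noindent In particular, the non-classical normalized eigenforms of finite slope and a given tame level, taken in all weights together, are algebraically independent over $C(E_2,E_4,E_6)$. The next theorem, proven in \S\ref{sec:applications}, is an analogue of H\"older's theorem on the Gamma function.

\medskip

\noindent{\bf Theorem B.} \emph{Let $f$ be a finite slope form of weight $\kappa$. Exactly one of the following holds.
\begin{enumerate}
\item $f$ is a classical modular form.
\item $f$ is not classical, $w(\kappa)=k$ is an integer $\leq0$, and $\theta^{1-k}f$ is a classical modular form.
\item The series $f,\theta f,\theta^2f,\dots$ are algebraically independent over $\calC$. In particular, $f$ satisfies no algebraic differential equation.
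\end{enumerate}}

\medskip

\noindent Several tools are borrowed. We view forms of finite level over subsets of $\PP^1$ as in \cite{CHJ,Howe,Pan}. The pieces of a form are modelled on the distributions of \cite{MTT}. The continuation in \S\ref{sec:integral} is Buzzard's, and equation~\eqref{eq:frob} underlies Kassaei's series. The passage from a polynomial relation to a linear one follows Kubota's treatment of Mahler functions \cite{Kubota}, and Corollary~\ref{cor:grading} uses an argument of Kolchin \cite{Kolchin}.

\section{Background material}

\subsection{The tower of modular curves}\label{sub:tower}
Fix an isomorphism of $C$ with the complex numbers. Let $\calP=\bigcup_M C(\!(q^{1/M})\!)$ and write $q^r=e^{2\pi ir\tau}$. For rational numbers $a>0$ and $b$, the substitution $\tau\mapsto a\tau+b$ is an automorphism of $\calP$ preserving $\calC$.

The letter $\Gamma$ denotes a group $\Gamma(Np^n)$ with $N\geq3$ prime to $p$. Let $X_\Gamma$ be the compactified connected modular curve over $C$, viewed as an adic space. The group $\SL_2(\mathbb{A}_f)=\SL_2(\QQ_p)\times G^p$ acts on the tower of these curves and on the line bundle $\omega$. We write pull-back as $g\mapsto g|\gamma$; for $\gamma\in\SL_2(\QQ)$ this is the usual slash operator. Let $\Omega=\PP^1\setminus\PP^1(\QQ_p)$. We use the following known facts.

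\begin{enumerate}
\item[(a)] (\cite[\S III.3]{Scholze}.) There is a perfectoid space $X_{N,\infty}\sim\varprojlim_nX_{\Gamma(Np^n)}$ with a period map $\pi\colon X_{N,\infty}\to\PP^1$. This map is compatible with change of $N$, equivariant for $\SL_2(\QQ_p)$ and invariant under $G^p$, and $\omega\cong\pi^*\calO(1)$ equivariantly. We choose the coordinate $z$ so that $\SL_2(\QQ_p)$ acts by the usual fractional linear maps. The sections of $\omega$ of finite level are dense in the sections on $\pi^{-1}\{|z|\geq1\}$.

\item[(b)] (\cite[\S III.3]{Scholze}, \cite[Chs.~12--13]{KM}.) For $x\in\PP^1(\QQ_p)$, the image $Z_x$ of $\pi^{-1}(x)$ in $X_\Gamma$ is the closure of one component of the ordinary locus, the tube of an Igusa curve. In particular it is connected. The finitely many distinct $Z_x$ are disjoint, and their complement is the supersingular locus, the image of $\pi^{-1}(\Omega)$.

\item[(c)] (\cite[\S7.2]{SW}, \cite[\S III.1]{Scholze}, \cite[\S5]{Pan}.) Let $D^1$ be the norm one group of the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$, and let $K^p\subset G^p$ be the subgroup of level $N$. Then
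\[\pi^{-1}(\Omega)\cong D^1(\QQ)\backslash(M\times G^p/K^p),\]
compatibly with $G^p$. Here $M$ is a connected component of the Lubin--Tate space of infinite level, and $\pi\colon M\to\Omega$ is a pro-\'etale torsor under the profinite group $D^1(\QQ_p)$.

\item[(d)] (\cite{CHJ,BHW}.) A function on an open subset of $X_{N,\infty}$ that is invariant under an open subgroup of $\SL_2(\QQ_p)$ comes from finite level.
\end{enumerate}
The cusp $i\infty$ is fixed by the upper triangular subgroup of $\SL_2(\QQ)$, so it lies over $z=\infty$.

\subsection{Forms over subsets of the projective line}
Let $\calA\subset\PP^1$ be open and stable under an open subgroup of $\SL_2(\QQ_p)$, as every affinoid is. For small $\Gamma$ the set $\pi^{-1}(\calA)$ is the preimage of an open set $X_\Gamma(\calA)\subset X_\Gamma$. A \emph{form over $\calA$} is a finite sum $\sum g_{k,r}Y^r$, where $g_{k,r}$ is a section of $\omega^k$ on some $X_\Gamma(\calA)$ and $Y$ is a variable of weight $2$. These make up a graded ring $\calN(\calA)$. \emph{Meromorphic forms} are defined in the same way.

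We let $Y$ transform like $E_2-3/(\pi\operatorname{Im}\tau)$, so that $Y|\gamma-Y$ is a holomorphic modular form of weight $2$. If $g$ is a form over $\calA$, then $g|\gamma$ is a form over $\gamma^{-1}\calA$.

There are three derivations on forms. The first, $H$, is multiplication by the weight. The second is $\delta=12\,\partial/\partial Y$. The third is given by $\theta Y=(Y^2-E_4)/12$ and by $\theta g=\partial g+kYg/12$ on $\omega^k$, where $\partial$ is the Serre derivative. They satisfy
\begin{equation}\label{eq:sl2}
[H,\theta]=2\theta,\qquad[H,\delta]=-2\delta,\qquad[\delta,\theta]=H.
\end{equation}
If $\infty\in\calA$, expansion at $i\infty$ together with $Y\mapsto E_2$ gives a homomorphism $\calN(\calA)\to\calP$ commuting with $\theta$. By GAGA it identifies $\calN(\PP^1)$ with $\calC$.

\begin{lem}\label{lem:descent}
Let $\calA\subset\Omega$ be a connected affinoid.
\begin{enumerate}
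\item A $G^p$-invariant function on $\pi^{-1}(\calA)$ comes from a function on $\calA$.
\item Every non-empty open and closed subset of $\pi^{-1}(\calA)$ maps onto $\calA$.
\end{enumerate}
\end{lem}
\begin{proof}
By (c), a function as in (1) is a $D^1(\QQ)$-invariant function on the preimage of $\calA$ in $M$. By weak approximation $D^1(\QQ)$ is dense in $D^1(\QQ_p)$, so the function descends along the torsor. For (2), the map $\pi^{-1}(\calA)\to\calA$ is a limit of finite \'etale covers, hence is open and closed.
\end{proof}

A \emph{domain} is a connected affinoid in $\PP^1$ containing a point of $\PP^1(\QQ_p)$.

\begin{lem}\label{lem:connected}
If $\calA$ is a domain, then $X_\Gamma(\calA)$ is connected. Hence a meromorphic form over $\calA$ that vanishes over a non-empty open subset of $\calA$ is zero.
\end{lem}
\begin{proof}
Choose $x\in\calA\cap\PP^1(\QQ_p)$, and let $R_\Gamma$ be the component of $X_\Gamma(\calA)$ containing $Z_x$. Consider a map $X_{\Gamma'}(\calA)\to X_\Gamma(\calA)$ given by an element of $G^p$, where $\Gamma'$ and $\Gamma$ have the same level at $p$. It is finite and flat, and it pulls $Z_x$ back to $Z_x$. Each component above $R_\Gamma$ maps onto $R_\Gamma$, so it meets $Z_x$. Thus the preimage of $R_\Gamma$ is $R_{\Gamma'}$.

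The characteristic function of $R_\Gamma$ is therefore $G^p$-invariant. By Lemma~\ref{lem:descent} it gives an idempotent on $\calA\cap\Omega$, which is connected. So it is constant on the supersingular part of $X_\Gamma(\calA)$. Finally, every component of $X_\Gamma(\calA)$ meets the supersingular part, for otherwise some $Z_{x'}$ would be open and closed in $X_\Gamma$.
\end{proof}

\subsection{Frobenius on germs}
For $x\in\{0,\infty\}$ let $\calN_x\subset\calM_x$ be the rings of germs of forms, and of meromorphic forms, over discs around $x$. By Lemma~\ref{lem:connected}, a non-zero homogeneous element of $\calM_x$ that does not involve $Y$ is a unit. Let $D_\epsilon=\{|z|\leq\epsilon\}$. Let $\calR$ be the direct limit, as $\epsilon\to0$, of the rings of meromorphic forms over $D_\epsilon\cap\Omega$. Then $\calM_0\subset\calR$.

The element $t=\operatorname{diag}(p^{-1},p)\in\SL_2(\QQ)$ sends $z$ to $z/p^2$ and acts on all these rings. We call $y$ \emph{$t$-finite} if the $y|t^j$, $j\in\ZZ$, span a finite dimensional space over $C$.

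\begin{prop}\label{prop:finite}
\begin{enumerate}
\item If $y\in\calR$ is $t$-finite, then $y|t^e=y$ for some $e\geq1$.
\item The $t$-finite elements of $\calM_0$ and of $\calM_\infty$ are the constants.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Arrange a basis of the span in a column $\mathbf y$, so that $\mathbf y|t=T\mathbf y$ for an invertible constant matrix $T$. Choose $\epsilon<1$ such that $\mathbf y$ is defined, and equal to $(T\mathbf y)|t^{-1}$, over $D_\epsilon\cap\Omega$. The columns $(T^j\mathbf y)|t^{-j}$, $j\geq0$, extend one another over the increasing sets $t^jD_\epsilon\cap\Omega$. They continue $\mathbf y$ over all of $\Omega$, with finite level over each affinoid, and $\mathbf y|t=T\mathbf y$ still holds.

For $\gamma$ in a small open subgroup of $\SL_2(\QQ_p)$, the difference $\mathbf y|\gamma-\mathbf y$ vanishes over $D_\epsilon\cap\Omega$. Let $\calA\subset\Omega$ be a connected affinoid meeting $D_\epsilon$. By Lemma~\ref{lem:descent}(2) the difference vanishes on a non-empty open subset of each component of $X_\Gamma(\calA)$. So it vanishes over $\calA$, and hence over $\Omega$.

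The stabilizer of $\mathbf y$ in $\SL_2(\QQ_p)$ is thus open, and it is normalized by $t$. Since $t$ and $t^{-1}$ contract the two unipotent subgroups, it contains both, and so equals $\SL_2(\QQ_p)$. The component of $t$ in $G^p$ lies in a compact subgroup, so one of its powers fixes $\mathbf y$. This proves (1).

(2) Let $y\in\calM_0$ be $t$-finite. Its continuation over $\Omega$ is $\SL_2(\QQ_p)$-invariant. It therefore glues with translates of $y$ over finitely many disjoint discs $\gamma D_\epsilon$, $\gamma\in\SL_2(\ZZ_p)$, that cover $\PP^1(\QQ_p)$. The result is a meromorphic form on a whole curve $X_\Gamma$, algebraic by GAGA. It is invariant under $\tau\mapsto\tau+b$ for all $b\in N\ZZ[1/p]$, so its $q$-expansion is constant. Meromorphic quasimodular forms of mixed weight are determined by their $q$-expansions, so $y$ is constant. The Weyl element exchanges $0$ with $\infty$ and $t$ with $t^{-1}$, which gives the other case.
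\end{proof}

\begin{cor}\label{cor:simple}
Let $x\in\{0,\infty\}$ and $c\in C^\times$. Let $\sigma$ be the automorphism of $\calM_x$ given in weight $k$ by $g\mapsto c^kg|t$. Then $\calM_x$ has no $\sigma$-stable ideals other than $0$ and $\calM_x$. In particular, the $q$-expansion map $\calM_\infty\to\calP$ is injective.
\end{cor}
\begin{proof}
In a non-zero stable ideal choose $g\neq0$ of least degree $r$ in $Y$, with as few homogeneous terms as possible in the coefficient of $Y^r$. We may assume that one of these terms is $1$. By minimality $c^{-2r}\sigma(g)-g=0$. So every homogeneous component of $g$ is $t$-finite, and $g$ is a constant.

For $x=\infty$ and $c=p$, the map $\sigma$ corresponds to $\tau\mapsto\tau/p^2$. Hence it preserves the kernel of the $q$-expansion map.
\end{proof}

The last assertion is a version of the theorem of \cite{CGJ}. From now on we regard $\calM_\infty$ as a subring of $\calP$.

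\subsection{Finite slope forms and their pieces}\label{sub:pieces}
Let $\gers$ be the section of $\pi^*\calO(1)$ that vanishes over $z=0$ and has $q$-expansion $1$. By \cite{CHJ,BHW,Howe}, an overconvergent form $f$ of weight $\kappa$ is given by a function $\tilde f$ on $\pi^{-1}\{|z|\geq R\}$, for some $R\geq 1$. This function has the same $q$-expansion as $f$, and
\[\tilde f|\gamma=\bigl((\gers|\gamma)/\gers\bigr)^{-w(\kappa)}\tilde f\]
for all $\gamma$ in a small open subgroup of $\SL_2(\QQ_p)$.

Fix finitely many weights $\kappa$, and let $W\subset C$ be the group generated by $1$ and the $w(\kappa)$. By (a) there is a section $h$ of $\omega$ over $\{|z|\geq1\}$, of finite level, so close to $\gers$ that $(h/\gers)^w=\exp(w\log(h/\gers))$ converges for all $w\in W$. We scale it to have constant term $1$. Then $h$ is invertible, and $h^w\in\calP$ is defined by the binomial series.

Let $\calN_\infty^0$ be the weight zero part of $\calN_\infty$, and put $\calN_\infty^w=\calN_\infty^0h^w$. For $w\in\ZZ$ this is the weight $w$ part of $\calN_\infty$. The function $\tilde f\cdot(\gers/h)^{w(\kappa)}$ has finite level by (d), so $f\in\calN_\infty^{w(\kappa)}$. We also have $\theta\calN_\infty^w\subset\calN_\infty^{w+2}$.

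For each of the chosen weights, fix a finite dimensional $U$-stable space $V(\kappa)$ of finite slope forms. Fix $J\geq0$ and put
\[V_w=\sum_{j\leq J,\ w(\kappa)+2j=w}\theta^jV(\kappa)\ \subset\ \calN_\infty^w,\qquad V=\sum_wV_w.\]
Since $U\theta=p\,\theta U$, the operator $U$ is bijective on each $V_w$ and on $V$.

A \emph{ball of level $m$} is a set $B=a+p^{2m}\ZZ_p$ with $a\in\ZZ$. The \emph{piece} of $f\in V$ at $B$ is
\[f_B(\tau)=p^{-2m}\,(U^{-2m}f)\Bigl(\frac{\tau-a}{p^{2m}}\Bigr)\in\calP.\]
We have $f_{\ZZ_p}=f$. The formula $Ug=p^{-1}\sum_{a\bmod p}g((\tau-a)/p)$ shows that
\begin{equation}\label{eq:additive}
f_B=\sum_{B'\subset B}f_{B'},
\end{equation}
where $B'$ runs over the balls of any fixed level $n\geq m$.

Put $\gamma_{m,a}=\left(\begin{smallmatrix}p^{-m}&-ap^{-m}\\0&p^m\end{smallmatrix}\right)$, so that $t=\gamma_{1,0}$. If $g$ is a form of weight $k$ over $\{|z|\geq R\}$, then
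\begin{equation}\label{eq:radius}
g\Bigl(\frac{\tau-a}{p^{2m}}\Bigr)=p^{mk}\,g|\gamma_{m,a}\quad\text{is a form over }\{|z-a|\geq Rp^{-2m}\}.
\end{equation}
This takes the place of the Lubin--Katz rule. For $\rho\in p^{\QQ}$, let $\calA_\rho\ni\infty$ be the domain on which $|z-a|\geq\rho$ for all $a\in\ZZ_p$.

\section{Main Theorem in integral weight}\label{sec:integral}

\noindent In this section we treat the space $V_\ZZ=\bigoplus_{k\in\ZZ}V_k$. We continue its elements to a neighbourhood of $0$ in $\Omega$, and then analyze the difference equation that they satisfy there.

Let $f\in V_k$. As $V_k$ is finite dimensional, a single $R$ serves for all its elements. By \eqref{eq:additive} and \eqref{eq:radius}, $f$ is a form over every $\calA_\rho$. A small level subgroup that fixes $f$ over $\calA_1$ preserves all $\calA_\rho$ with $\rho\leq1$, and it fixes $f$ there by Lemma~\ref{lem:connected}. Thus $f$ is a form over $\PP^1\setminus\ZZ_p$, and it has a germ in $\calR$.

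Let $\Phi$ be the operator on $V_\ZZ$ that equals $p^{2-k}U^2$ on $V_k$. Then
\begin{equation}\label{eq:sum}
\Phi f=\sum_{a=0}^{p^2-1}f|\gamma_{1,a}.
\end{equation}
The term indexed by $a$ is a form over the complement of $a+p^2\ZZ_p$. Hence in $\calR$ we have
\begin{equation}\label{eq:frob}
f|t\equiv\Phi f\pmod{\calN_0}.
\end{equation}

\begin{lem}\label{lem:removable}
If the germ of $f\in V_\ZZ$ lies in $\calM_0$, then $f$ is classical.
\end{lem}
\begin{proof}
By \eqref{eq:frob} such $f$ form a $\Phi$-stable subspace. Each of them is invariant under $z\mapsto z+1$, and $\ZZ$ is dense in $\ZZ_p$. So $f$ extends to a meromorphic form on a whole curve $X_\Gamma$, with all its poles over $\ZZ_p$.

Let $\nu(f)$ be the degree of the least effective divisor that clears these poles, divided by $[\SL_2(\ZZ):\Gamma]$. This number is independent of $\Gamma$. It is unchanged by $\SL_2(\QQ)$, because conjugate congruence groups have equal covolume. The terms of \eqref{eq:sum} have their poles over disjoint balls, so $\nu(\Phi f)=p^2\nu(f)$. But $\nu$ is bounded on a finite dimensional space. Hence $\nu(f)=0$ and $f\in\calN(\PP^1)$.
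\end{proof}

\begin{lem}\label{lem:slope}
No eigenvalue of $\Phi$ on $V_\ZZ/(V_\ZZ\cap\calC)$ is a root of unity.
\end{lem}
\begin{proof}
The space $V_\ZZ$ is spanned by series $\theta^jf$, where $f$ is a generalized eigenform of $U$ with eigenvalue $\lambda$ and $w(\kappa)=k\in\ZZ$. The generalized eigenvalue of $\Phi$ on $\theta^jf$ is $p^{2-k}\lambda^2$. If it is a root of unity, then $v_p(\lambda)=(k-2)/2$.

Overconvergent forms have bounded $q$-expansions, so $v_p(\lambda)\geq0$. Hence $k\geq2$ and $v_p(\lambda)<k-1$. Coleman's theorem \cite{Coleman1,Coleman2} (see also \cite{Kassaei}) says that an overconvergent generalized eigenform of weight $k$ and level $\Gamma_1(Np^n)$ with $v_p(\lambda)<k-1$ is classical. So $\theta^jf\in\calC$.
\end{proof}

\begin{prop}\label{prop:local}
Let $f_1,\dots,f_n\in V_\ZZ$ give a basis of $V_\ZZ/(V_\ZZ\cap\calC)$. Then no non-zero polynomial in $\calM_0[X_1,\dots,X_n]$ vanishes at $f=(f_1,\dots,f_n)$ in $\calR$.
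\end{prop}
\begin{proof}
The statement does not depend on the basis, so we make $\Phi$ triangular. By \eqref{eq:frob},
\[f_i|t=\sum_{j\leq i}A_{ij}f_j+b_i,\]
where $A$ is an invertible constant matrix and $b_i\in\calM_0$. Let $\varphi$ be the automorphism of $\calM_0[X]$ that acts by $t$ on coefficients and sends $X$ to $AX+b$. Then $(\varphi P)(f)=P(f)|t$, so $\varphi$ preserves the ideal $I$ of relations.

Suppose that $I\neq0$. Order the monomials by degree, and then lexicographically with $X_n>\dots>X_1$. Then $\varphi$ preserves leading monomials. Let $X^\alpha$ be the least leading monomial occurring in $I$. The corresponding leading coefficients, together with $0$, form a $t$-stable ideal of $\calM_0$. By Corollary~\ref{cor:simple} there is $P\in I$ with leading term $X^\alpha$. Its degree $d$ is positive. By minimality,
\[\varphi P=cP,\qquad c=\prod_iA_{ii}^{\alpha_i}.\]

Comparing terms of degree $d$, we see that their coefficients span a finite dimensional $t$-stable space. By Proposition~\ref{prop:finite}(2) they are constants. Hence some partial derivative of $P$ of order $d-1$ has the form $\ell(X)+u$, where $\ell\neq0$ is a linear form over $C$ and $u\in\calM_0$.

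By the chain rule, the $C$-span of the partial derivatives of order $d-1$ is $\varphi$-stable. So, with $g=\ell(f)$, the germ $g+u\in\calR$ is $t$-finite. By Proposition~\ref{prop:finite}(1) it is fixed by some $t^e$. Then \eqref{eq:frob} gives $\Phi^eg-g\in\calM_0$, and Lemma~\ref{lem:removable} gives $\Phi^eg-g\in\calC$. Since $g\notin\calC$, this contradicts Lemma~\ref{lem:slope}.
\end{proof}

\begin{rmk}
Buzzard's continuation is therefore maximal in a strong sense. A non-classical finite slope form of integral weight does not extend over a neighbourhood of $Z_0$, even as a root of a polynomial with meromorphic coefficients. This is a counterpart, for eigenforms, of the maximality of the canonical section in \cite[Thm.~A]{GK}.
\end{rmk}

We now transport the result back to the cusp.

\begin{thm}\label{thm:integral}
Let $f_1,\dots,f_n$ be as in Proposition~\ref{prop:local} and let $m\geq0$. The pieces $f_{i,B}$, where $1\le i\le n$ and $B$ has level $m$, are algebraically independent over $\calC$.
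\end{thm}
\begin{proof}
Fix $B=a+p^{2m}\ZZ_p$. It is enough to show that the $f_{i,B}$ are algebraically independent over the ring generated by $\calC$ and the pieces at the other balls.

Substitute $\tau\mapsto p^{2m}\tau+a$. The $f_{i,B}$ become $p^{-2m}U^{-2m}f_i$, which again give a basis modulo $\calC$. The other pieces become translates $g(\tau-b)$, with $g\in V_\ZZ$ and $b\in p^{-2m}\ZZ\setminus\ZZ$. These are forms over a domain that contains both $\infty$ and $0$. By Lemma~\ref{lem:connected}, the ring they generate over $\calC$ embeds in $\calM_0$.

By Corollary~\ref{cor:simple} and Lemma~\ref{lem:connected}, a relation among $q$-expansions holds over every domain $p^{-2m}\calA_\rho$. Hence it holds in $\calR$, and it is trivial by Proposition~\ref{prop:local}.
\end{proof}

\section{Bringing in the other weights}\label{sec:other}

\noindent In this section we complete the proof of Theorem A. We keep the notation of \S\ref{sub:pieces}.

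\begin{thm}\label{thm:other}
Let $f_1,\dots,f_r$ be a basis of $\sum_{w\notin\ZZ}V_w$, with $f_i\in V_{w_i}$ and $w_i\notin\ZZ$. Let $m_0\geq0$. The pieces $f_{i,B}$ of level $m_0$ are algebraically independent over the ring generated by $\calC$ and the pieces of elements of $V_\ZZ$.
\end{thm}

We first compute the monodromy of powers of $h$. Fix $n\geq m\geq0$, and put $\rho=p^{1/2-2m}$ and $\calA=\calA_\rho$. Then $\calA$ is the complement of $p^{2m}$ disjoint open discs of radius $\rho$, one around each ball of level $m$. Let $\calK\subset\calP$ be the fraction field of $\calN(\calA)$. For $0\leq a<p^{2n}$ put
\[h_a(\tau)=h\Bigl(\frac{\tau-a}{p^{2n}}\Bigr).\]
By \eqref{eq:radius} this is an invertible section of $\omega$ over $\calA$.

\begin{prop}\label{prop:monodromy}
Let $w_a\in W$, and suppose that $y=\prod_ah_a^{w_a}$ lies in $\calK$. Then $\sum_{a\in B}w_a\in\ZZ$ for every ball $B$ of level $m$.
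\end{prop}
\begin{proof}
We first reduce to the case where $y$ is a function. Put $s=\sum_aw_a$ and $L=\theta y/y=\sum_aw_a\theta h_a/h_a$. Then $HL=2L$ and $\delta L=s$. Any two derivations satisfy
\[D_1(D_2y/y)-D_2(D_1y/y)=[D_1,D_2]y/y.\]
We apply this to the three relations \eqref{eq:sl2} in turn. The first gives $\theta(Hy/y)=0$, so $Hy=ky$ with $k\in C$. The third gives $\theta(\delta y/y)=s-k$. A series in the image of $\theta$ has no constant term, so $s=k$ and $\delta y/y$ is constant. The second now gives $\delta y=0$.

Thus $y$ is a rational function of $h_0$, with meromorphic functions as coefficients, and it is homogeneous of weight $k$. It follows that $k\in\ZZ$. After subtracting $k$ from the exponent of $h_0$, we may assume that $s=0$ and that $y$ is a meromorphic function on some $X_\Gamma(\calA)$. We have
\begin{equation}\label{eq:dlog}
\dlog y=\sum_aw_a\dlog(h_a/h_0).
\end{equation}
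The right side has no poles, so $y$ has neither zeros nor poles.

We next descend to $\PP^1$. Put $\gers_a=p^n\gers|\gamma_{n,a}=(1-a/z)\gers$. The quotient $h_a/\gers_a$ is as close to $1$ as $h/\gers$ is. So
\[g=y\prod_a(\gers_a/h_a)^{w_a}\]
is an invertible function on $\pi^{-1}(\calA)$. An element $\gamma\in G^p$ fixes the $\gers_a$, and hence
\[\frac{g|\gamma}{g}=\frac{y|\gamma}{y}\prod_a\Bigl(\frac{h_a}{h_a|\gamma}\Bigr)^{w_a}.\]
This function has finite level. Its logarithmic differential vanishes, by \eqref{eq:dlog} and $s=0$. By Lemma~\ref{lem:connected} it is constant. We obtain a character of $G^p$ with open kernel, which is trivial because each $\SL_2(\QQ_\ell)$ is perfect. By Lemma~\ref{lem:descent}, $g$ descends to an invertible analytic function $g(z)$ on $\calA\cap\Omega$.

For small $\beta\in\QQ_p$, the element $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ of $\SL_2(\QQ_p)$ fixes $y$, the $h_a$ and $\gers/z$. Therefore
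\[\frac{g(z+\beta)}{g(z)}=\prod_a\Bigl(1+\frac{\beta}{z-a}\Bigr)^{w_a},\qquad\text{and so}\qquad\dlog g=\sum_a\frac{w_a\,dz}{z-a}.\]
For $b\in B$ the circle $|z-b|=\rho$ lies in $\calA\cap\Omega$. The residue of $\dlog g$ on this circle is an integer, since $g$ is invertible there. It equals $\sum_{a\in B}w_a$.
\end{proof}

For $\mathbf w=(w_a)$ write $h^{\mathbf w}=\prod_ah_a^{w_a}$. The \emph{type} of $\mathbf w$ is the function $B\mapsto\sum_{a\in B}w_a$ from the balls of level $m$ to $W/\ZZ$. Let $\calK_e$ be the $\calK$-span of the $h^{\mathbf w}$ of type $e$. Then $\calK_e\calK_{e'}\subset\calK_{e+e'}$.

\begin{cor}\label{cor:grading}
The sum of the $\calK_e$ in $\calP$ is direct. So is the sum of the $\calN_\infty^w$, $w\in W$.
\end{cor}
\begin{proof}
Choose a $\calK$-basis of monomials $h^{\mathbf w}$ in each $\calK_e$. If the sum is not direct, take a shortest relation $\sum c_{\mathbf w}h^{\mathbf w}=0$ among them. It involves two different types. Divide by one of its terms, $c_{\mathbf v}h^{\mathbf v}$, and apply $\theta$. Since $\theta h_a/h_a\in\calK$, this gives a shorter relation, which must be trivial. So all ratios of terms are constant, and $h^{\mathbf w-\mathbf v}\in\calK$ for every $\mathbf w$ that occurs. This contradicts Proposition~\ref{prop:monodromy}.

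For the second assertion take $m=0$, and substitute $\tau\mapsto\tau/p^{2n}$ in a given relation, with $n$ large. The first assertion then separates the classes of $w$ modulo $\ZZ$. Within one class, use the grading of $\calN_\infty$.
\end{proof}

\begin{lem}\label{lem:span}
For every ball $B$, the vectors $(f_{1,B'},\dots,f_{r,B'})$, where $B'$ runs over the balls contained in $B$, span $\calP^r$.
\end{lem}
\begin{proof}
Let $B=a+p^{2m}\ZZ_p$. The vectors for $B$ are obtained from those for $\ZZ_p$ by the automorphism $\tau\mapsto(\tau-a)/p^{2m}$ and the invertible constant matrix of $p^{-2m}U^{-2m}$. So we may take $B=\ZZ_p$.

Suppose that $\sum_ic_if_{i,B'}=0$ for all $B'$, with $c_i\in\calP$ not all zero. We may assume that the least order of a $c_i$ is $0$. Put $f=\sum_ic_i(0)f_i$, which is non-zero. Fix $n$ and $0\leq s<p^{2n}$. Multiply the relation for $B'=a+p^{2n}\ZZ_p$ by $e^{2\pi ias/p^{2n}}$ and sum over $a$. Writing $a_j$ for the $j$-th Fourier coefficient, we get
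\[\sum_ic_i\sum_{j\equiv s\bmod p^{2n}}a_j(U^{-2n}f_i)\,q^{j/p^{2n}}=0.\]
The coefficient of $q^{s/p^{2n}}$ is $a_s(U^{-2n}f)$. So the non-zero element $U^{-2n}f$ of $V$ vanishes to order at least $p^{2n}$, for every $n$. This is impossible in a finite dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Suppose that $P$ is a non-zero relation, in variables $X_{i,B_0}$ indexed by $i$ and by the balls $B_0$ of level $m_0$. Let $d\geq1$ be its degree. Let $\tilde P$ be the symmetric $d$-linear form attached to its part of degree $d$.

For a ball $B$ of level $m\geq m_0$, let $v(B)$ be the vector whose $(i,B_0)$-entry is $f_{i,B}$ if $B\subset B_0$, and $0$ otherwise. By \eqref{eq:additive},
\begin{equation}\label{eq:relation}
P\Bigl(\sum_{B\text{ of level }m}v(B)\Bigr)=0.
\end{equation}

Fix $m$ and take $n$ large. By \eqref{eq:additive} and \eqref{eq:radius} we have $f_{i,B}\in\sum_{a\in B}\calK h_a^{w_i}$. Thus $f_{i,B}$ has a type that is non-zero at $B$ and zero at every other ball. The coefficients of $P$ are forms over $\PP^1\setminus\ZZ_p$, so they lie in $\calK$.

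Let $B_1,\dots,B_d$ be distinct balls of level $m$, and expand \eqref{eq:relation} into monomials in the $f_{i,B}$. Each monomial has at most $d$ factors. Its type is therefore non-zero at all of $B_1,\dots,B_d$ exactly when it has one factor from each of these balls. By Corollary~\ref{cor:grading} such terms sum to zero, that is,
\begin{equation}\label{eq:polar}
\tilde P\bigl(v(B_1),\dots,v(B_d)\bigr)=0.
\end{equation}

Now choose disjoint compact open sets $S_1,\dots,S_d\subset\ZZ_p$, each of which meets every ball of level $m_0$. By Lemma~\ref{lem:span} and \eqref{eq:additive}, for $m$ large and each $j$, the vectors $v(B)$ with $B\subset S_j$ of level $m$ span the whole space over $\calP$. Then \eqref{eq:polar} gives $\tilde P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $m$ and the order of $\zeta$ are prime to $p$, then $f(\zeta q^m)$ is overconvergent of a higher tame level. It has finite slope if $f$ does, because $U(f(\zeta q^m))=(Uf)(\zeta^pq^m)$. So any finite subset of $\calS$ lies in the span of finitely many series $g(p^s\tau+b)$, with $s\geq0$, $b\in\ZZ[1/p]$ and $g$ in a space $V$ as in \S\ref{sub:pieces}.

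Substitute $\tau\mapsto\tau/p^{2m_0}$, with $m_0$ large; this preserves $\calC$. Each of these series takes the form $g((\tau-a)/p^{2m_0-s})$ with $a\in\ZZ$. Writing $g=U^s(U^{-s}g)$, we see that it is a linear combination of pieces of level $m_0$.

By Theorems~\ref{thm:integral} and~\ref{thm:other}, the span of these pieces has a basis modulo $\calC$ that is algebraically independent over $\calC$. Any linearly independent family modulo $\calC$ extends to another such basis, and the two bases differ by an invertible affine substitution over $\calC$. The theorem follows.
\end{proof}

\section{Applications}\label{sec:applications}

\noindent In this section we specialize Theorem A. By Corollaries~\ref{cor:simple} and~\ref{cor:grading}, a non-zero overconvergent form lies in $\calC$ only if its weight is integral and it is a classical modular form. So our use of the word ``classical'' agrees with the usual one.

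\subsection{The eigencurve}
Here an eigenform is an eigenvector of all the Hecke operators, normalized by $a_1=1$.

\begin{cor}
Fix a tame level $N$. The non-classical overconvergent eigenforms of finite slope and tame level $N$, in all weights, are algebraically independent over $C(E_2,E_4,E_6)$.
\end{cor}
\begin{proof}
By Theorem A it is enough to exclude a linear relation modulo $\calC$. By Corollary~\ref{cor:grading} we may assume that all the forms in it have the same $w(\kappa)$. Their weights then differ by characters of finite order, so they are forms of a single weight and of level $\Gamma_1(Np^n)$ for some $n$. The Hecke operators act on such forms and preserve the classical ones. Distinct eigenforms have distinct systems of eigenvalues, so one of the eigenforms in the relation would be classical.
\end{proof}

This applies, for example, to the non-classical members of a Hida or Coleman family, and to the $p$-adic Eisenstein series of non-classical weight. Theorem A also gives a criterion for classicality in which the value of the slope plays no role, and it rules out product identities.

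\begin{cor}
\begin{enumerate}
\item A finite slope form $f$ is classical if and only if $f$, $E_4$ and $E_6$ are algebraically dependent over $C$.
\item If $f,g\in\calS$, with $f$ not classical and $g$ not constant, then $fg\notin\calS$. In particular, $fg$ is not a finite sum of eigenforms of finite slope.
\end{enumerate}
\end{cor}
\begin{proof}
Classical modular forms are algebraic over $C(E_4,E_6)$, which gives (1). For (2), choose a basis $(x_i)$ of $\calS$ modulo $\calC$. In the polynomial ring $\calC[(x_i)]$, every element of $\calS$ has degree at most one, and its linear coefficients lie in $C$. If $g\notin\calC$, then $fg$ has degree two. If $g\in\calC$, then $fg$ has a linear coefficient outside $C$.
\end{proof}

\subsection{Differential equations}

\begin{proof}[Proof of Theorem B]
The series $\theta^jf$ lie in the distinct summands $\calN_\infty^{w(\kappa)+2j}$, and $\calC$ is graded. So, unless one of them is classical, they are linearly independent modulo $\calC$, and Theorem A gives (3).

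Otherwise let $j$ be least with $\theta^jf\in\calC$. If $j=0$ we are in case (1). Suppose that $j>0$. Then $f$ is not constant, so $\theta^jf\neq0$, and $k=w(\kappa)$ is an integer. From \eqref{eq:sl2} and $\delta f=0$ we get
\[\delta\,\theta^jf=j(k+j-1)\,\theta^{j-1}f.\]
Since $\delta$ preserves $\calC$, the minimality of $j$ forces $j=1-k$. Then $\delta\theta^jf=0$, so $\theta^jf$ is a modular form and we are in case (2). The three cases clearly exclude one another.
\end{proof}

\begin{rmk}
Case (2) does occur: a CM eigenform of critical slope lies in the image of a power of $\theta$ \cite[Prop.~7.1]{Coleman1}. Coleman asked whether any other cuspidal eigenform does. We do not address that question.
\end{rmk}

\begin{rmk}
The space $\calS$ contains the twists of finite slope forms by all Dirichlet characters, so Theorem A covers some eigenforms of infinite slope. The proof uses the invertibility of $U$ on $V$, and it says nothing about the remaining ones.
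\end{rmk}

\end{document}
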